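\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thm}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cP}{\mathcal P}
\newcommand{\mi}{\mathsf i}
\newcommand{\pr}{\mathsf p}
\DeclareMathOperator{\cc}{CC}
\DeclareMathOperator{\gr}{Gr}
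\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\mmod}{mod}
\DeclareMathOperator{\dimv}{\underline{dim}}

\title{Infinite friezes from tubes in 2-Calabi--Yau categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compare the growth coefficients of the infinite friezes given by the tubes of an arbitrary Hom-finite 2-Calabi--Yau category with a cluster-tilting object. We prove that tubes which have the same intersection numbers with all objects have the same growth coefficient, and that every tube shares these numbers with uncountably many homogeneous tubes. For tubes without self-intersection and quivers without loops, we show that the growth coefficient also determines the intersection numbers.
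\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The cluster character turns a tube of a cluster category into an infinite periodic frieze, and such a frieze has a growth coefficient. Baur, Bittmann, Gunawan, Todorov and Y{\i}ld{\i}r{\i}m~\cite{BBGTY} proved that in affine type $D$ this coefficient is the same for all tubes, as was known in affine type $A$ from~\cite{BFPT19}. Their theorem has since been extended to the affine types $ADE$ by Baur, Felikson, Prasad, Tumarkin and Y{\i}ld{\i}r{\i}m~\cite{BFPTY}, and to cluster algebras of acyclic affine type by Plamondon and Stella~\cite{PS26}. Outside affine type, tubes can have different growth coefficients~\cite{BBGTY}. We will show that the affine theorem is nevertheless a special case of a statement about all tubes of all 2-Calabi--Yau categories with a cluster-tilting object.

Let $\cT$ be a tube with quasi-simple objects $Q_0,\dots,Q_{r-1}$. Its \emph{intersection number} with an indecomposable object $U$ is
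\begin{equation}\label{eq:iota}
\iota_\cT(U)=\sum_{c=0}^{r-1}\dim\Hom(U,Q_c)-\begin{cases}2&\text{if }U\in\cT,\\0&\text{otherwise.}\end{cases}
\end{equation}
Borrowing the language of closed curves on a surface, we call two tubes \emph{parallel} if they have the same function $\iota$, and we call $\cT$ \emph{simple} if $\iota_\cT(Q_0)=0$. We treat growth coefficients as Laurent polynomials in the initial cluster, so an equality between them holds under every specialization.

\begin{thm}[Theorem~\ref{theo:main}]
Let $\cC$ be a Hom-finite Krull--Schmidt 2-Calabi--Yau triangulated category over $\C$ with a cluster-tilting object $T$.
\begin{enumerate}
\item Parallel tubes have the same growth coefficient.
\item Every tube is parallel to uncountably many homogeneous tubes. In particular, its growth coefficient is the cluster character of an indecomposable object $R$ with $\tau R\cong R$.
\item If the quiver of $\End T$ has no loops, then two simple tubes have the same growth coefficient if and only if they are parallel.
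\end{enumerate}
\end{thm}

In parts (1) and (2) there is no hypothesis on the tube or on the representation type. The quasi-simples need not be rigid or orthogonal, and the tube may contain summands of $T$. The theorem applies to the cluster categories of all Jacobi-finite quivers with potential~\cite{Ami09} and to the stable Grassmannian cluster categories~\cite{JKS16}. In the affine types $ADE$ all tubes are parallel, which recovers the equalities of~\cite{BBGTY,BFPTY}. The same holds for wild weighted projective lines with any number of weights (Corollary~\ref{cor:wpl}). Example~\ref{ex:horowitz} shows that the word ``simple'' cannot be removed from (3). Our exchange matrices are skew-symmetric, so we do not treat the non-simply-laced types considered in~\cite{PS26}.

For affine quivers, the identity between a growth coefficient and the character of a homogeneous quasi-simple is the \emph{difference property} of Dupont~\cite{Dup08} and Ding--Xiao--Xu~\cite{DXX13}. The known proofs use tools particular to affine type: surface models, preprojective modules, seeds with a double arrow, or the theta function identities of~\cite{RS26}. We work instead far from the mouth of the tube.

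For (1), we read the growth coefficient from ratios of $F$-polynomials of long modules. The terms of low degree in an $F$-polynomial depend only on the dimensions of the spaces of homomorphisms from small modules. This counting principle goes back to Lov\'asz~\cite{Lov67}, and Caldero and Reineke~\cite{CR08} applied it to quiver Grassmannians.

For (2), we deform the modules of the tube over $\C[[t]]$. The construction is in the spirit of Krause's passage from generalized tubes to generic modules~\cite{Kra98}. The main work is to prove that the generic fiber yields a homogeneous tube parallel to the given one. Finally, (3) follows from (2) and an inspection of Newton polytopes.

\section{Infinite friezes and cluster characters}

\subsection{Friezes and growth coefficients}

Let $(q_c)_{c\in\Z}$ and $(w_c)_{c\in\Z}$ be $r$-periodic sequences in a commutative ring. Define an array by
\begin{equation}\label{eq:rec}
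C_{a,a-1}=0,\qquad C_{a,a}=1,\qquad C_{a,b+1}=q_bC_{a,b}-w_bC_{a,b-1}\quad(a\le b).
\end{equation}
Induction on $b$ gives
\begin{equation}\label{eq:diamond}
C_{a,b}C_{a+1,b+1}-C_{a,b+1}C_{a+1,b}=w_{a+1}\cdots w_b.
\end{equation}
The product of the transfer matrices $\left(\begin{smallmatrix}q_c&-w_c\\1&0\end{smallmatrix}\right)$ over one period has trace
\begin{equation}\label{eq:trace}
s=C_{a,a+r}-w_aC_{a+1,a+r-1},
\end{equation}
which is therefore independent of $a$. By the Cayley--Hamilton theorem,
\begin{equation}\label{eq:CH}
C_{a,b+2r}=s\,C_{a,b+r}-w_0\cdots w_{r-1}\,C_{a,b}.
\end{equation}

\begin{definition}[cf.~\cite{BFPT19,PS26}]
If all $w_c=1$, the array $(C_{a,b})$ is the \emph{infinite frieze} with \emph{quiddity sequence} $(q_0,\dots,q_{r-1})$, and $s$ is its \emph{growth coefficient}.
\end{definition}

The entry $C_{a,b}$ lies in row $b-a$, so $s$ compares rows $r$ and $r-2$. We do not require the entries to be positive.

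\subsection{Cluster characters}

Throughout, $\cC$ is a $\C$-linear Hom-finite Krull--Schmidt 2-Calabi--Yau triangulated category. Its suspension $\Sigma$ is also its Auslander--Reiten (AR) translation. We fix a basic cluster-tilting object $T=T_1\oplus\dots\oplus T_n$ and put $A=\End T$ and $H=\Hom(T,-)$. We write $[U,V]=\dim\Hom(U,V)$, and $\mult(X,U)$ for the multiplicity of an indecomposable $X$ as a summand of $U$. The simple, projective and injective $A$-modules at the vertex $i$ are $S_i,P_i,I_i$.

By~\cite{KR07}, $H$ induces an equivalence $\cC/(\Sigma T)\to\mmod A$, with $HT_i=P_i$ and $H\Sigma^2T_i=I_i$. Every $X$ lies in a triangle $T^1\to T^0\to X\to\Sigma T^1$ with $T^0,T^1\in\add T$. The \emph{index} of $X$ is $\ind X=[T^0]-[T^1]\in\Z^n$. Put
\[
d(X)=\dimv HX,\qquad g(X)=\ind\Sigma^{-1}X,\qquad \langle M,N\rangle=[M,N]-\dim\Ext^1_A(M,N).
\]
We use the following results of Palu~\cite[Sections 2 and 3]{Pal08}, where $-g$ is called the coindex. There is a skew-symmetric integer matrix $B$ such that
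\begin{equation}\label{eq:palu}
(B\dimv M)_i=\langle S_i,M\rangle-\langle M,S_i\rangle,\qquad g(X)+g(\Sigma X)=-Bd(X).
\end{equation}
If $X$ has no summand in $\add\Sigma T$, then $g(X)_i=-\langle S_i,HX\rangle$. If $X\to Y\to Z\to\Sigma X$ is a triangle with $HX\to HY$ injective, then $g(Y)=g(X)+g(Z)$.

The \emph{$F$-polynomial} of a module and the \emph{cluster character} of an object are
\[
F_M=\sum_e\chi(\gr_eM)\,y^e,\qquad \cc(X)=x^{g(X)}F_{HX}(\hat y),\qquad\text{where }\hat y^{\,e}=x^{Be}.
\]
We have $F_{M\oplus N}=F_MF_N$. For an almost split sequence $0\to\tau M\to E\to M\to0$ we have, by~\cite{CC06,DG14},
\begin{equation}\label{eq:F-AR}
F_{\tau M}F_M=F_E+y^{\dimv M}.
\end{equation}

\subsection{Almost split sequences and triangles}

We recall some standard facts, see~\cite{ARS95}. For an almost split sequence as above and any module $U$,
\begin{equation}\label{eq:mult}
\begin{aligned}
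{}[U,\tau M]-[U,E]+[U,M]&=\mult(M,U),\\
[\tau M,U]-[E,U]+[M,U]&=\mult(\tau M,U).
\end{aligned}
\end{equation}
Also $[I_i,U]-[I_i/S_i,U]=\mult(I_i,U)$. Let $f\colon P^1\to P^0$ be a map of projectives and let $\nu$ be the Nakayama functor. Then $\ker\nu f$ is the direct sum of $\tau\coker f$ and an injective module, which is zero if $f$ is a minimal presentation. Moreover,
\begin{equation}\label{eq:nu}
[U,\ker\nu f]=[\coker f,U]-[P^0,U]+[P^1,U].
\end{equation}

For an AR triangle $\Sigma X\to E\to X\to\Sigma^2X$, the map $\Hom(U,X)\to\Hom(U,\Sigma^2X)$ has rank $\mult(X,U)$. Hence
\begin{equation}\label{eq:multC}
[U,\Sigma X]-[U,E]+[U,X]=\mult(X,U)+\mult(\Sigma^{-1}X,U).
\end{equation}
If $X\notin\add(T\oplus\Sigma T)$, then $H$ sends the triangle to an almost split sequence. If $X=T_i$, then $HE=\operatorname{rad}P_i$. If $X=\Sigma T_i$, then $HE=I_i/S_i$.

\section{Tubes and their friezes}

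\subsection{Functions on a tube}

A \emph{tube} of rank $r\ge1$ is a component $\cT$ of the AR quiver of shape $\Z A_\infty/\langle\tau^r\rangle$. It is \emph{homogeneous} if $r=1$. We label its objects by $X_{a,b}=X_{a+r,b+r}$ for integers $a<b$ and put $X_{a,a}=0$, so that the AR triangles are
\[
X_{a-1,b-1}\longrightarrow X_{a-1,b}\oplus X_{a,b-1}\longrightarrow X_{a,b}\longrightarrow\Sigma X_{a-1,b-1}.
\]
We call $b-a$ the \emph{length} of $X_{a,b}$. The quasi-simples are $Q_c=X_{c,c+1}$.

Let $\phi$ be a function on the objects of $\cT$ with values in $\Z$ or $\Z^n$. Write $\phi_{a,b}=\phi(X_{a,b})$ and $\phi_{a,a}=0$, and put
\[
\partial\phi_{a,b}=\phi_{a-1,b-1}+\phi_{a,b}-\phi_{a-1,b}-\phi_{a,b-1}.
\]

\begin{lemma}\label{lm:slope}
Suppose that $\partial\phi$ vanishes on all but finitely many objects of $\cT$. Then $\bar\phi=\lim_{k\to\infty}\phi_{0,kr}/k$ exists, and for $a\le b$ we have
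\[
\sum_{c=0}^{r-1}\phi(Q_c)=\bar\phi+\sum_{X\in\cT}\partial\phi(X),\qquad
\phi_{a,b+r}-\phi_{a,b}=\bar\phi+\sum_{\substack{a'\le a\\ b<b'\le b+r}}\partial\phi_{a',b'}.
\]
\end{lemma}

\begin{proof}
For $a\ll b$ the difference $\phi_{a,b}-\phi_{a,b-1}$ has a value $\beta_b$ independent of $a$, and $\beta_{b+r}=\beta_b$. Telescoping gives $\phi_{a,b}-\phi_{a,b-1}=\beta_b+\sum_{a'\le a}\partial\phi_{a',b}$ for all $a<b$. Sum over $r$ consecutive values of $b$, first with $a=b-1$ and then with $a$ fixed. This gives both formulas, with $\bar\phi=\beta_1+\dots+\beta_r$.
\end{proof}

\begin{notation}\label{not:ell}
Put $M_{a,b}=HX_{a,b}$. Fix $\ell\ge1$ larger than the length of every object of $\cT$ in $\add(T\oplus\Sigma T)$. The objects of length at least $\ell$ give pairwise non-isomorphic indecomposable non-projective modules, and their AR triangles give almost split sequences. By \eqref{eq:mult} and Lemma~\ref{lm:slope} we can define, for $U\in\mmod A$,
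\[
h(U)=\lim_k\frac{[U,M_{0,kr}]}k,\qquad h^*(U)=\lim_k\frac{[M_{0,kr},U]}k,\qquad \delta=\bar d,\qquad\gamma=-\tfrac12B\delta.
\]
We add the subscript $\cT$ when necessary.
\end{notation}

\begin{lemma}\label{lm:step}
Let $b-a\ge\ell$ and let $U$ be an indecomposable module. The numbers
\[
[U,M_{a,b+r}]-[U,M_{a,b}]-h(U)\quad\text{and}\quad[M_{a,b+r},U]-[M_{a,b},U]-h^*(U)
\]
lie in $\{0,1\}$. They are $0$ unless $U\cong M_{a',b'}$ with $b'-a'>b-a$, and they are $1$ if moreover $b'-a'\ge b-a+r$. Furthermore, $\dimv M_{a,b+r}=\dimv M_{a,b}+\delta$ and $\delta\ne0$.
\end{lemma}

\begin{proof}
The last sum in Lemma~\ref{lm:slope} contains each object at most once. It contains only objects of length greater than $b-a$, and it contains all objects of length at least $b-a+r$. Together with \eqref{eq:mult}, this proves everything except $\delta\neq0$. For $U=M_{0,\ell+kr}$ we obtain $[U,U]\ge k$. So the dimensions of these modules are unbounded, and $\delta\ne0$.
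\end{proof}

\subsection{Parallel tubes}

Extend \eqref{eq:iota} additively to all objects. By \eqref{eq:multC} and Lemma~\ref{lm:slope},
\[
\iota_\cT(U)=\lim_k\,[U,X_{0,kr}]/k.
\]
In particular, $\delta_i=\iota_\cT(T_i)$.

\begin{definition}
Two tubes $\cT,\cT'$ are \emph{parallel} if $\iota_\cT=\iota_{\cT'}$. A tube $\cT$ is \emph{simple} if $\iota_\cT(Q_0)=0$, that is, if $\sum_{c=0}^{r-1}[Q_0,Q_c]=2$.
\end{definition}

\begin{lemma}\label{lm:parallel}
Two tubes are parallel if and only if $h_\cT=h_{\cT'}$. A tube parallel to a simple tube is simple.
\end{lemma}

\begin{proof}
Take a triangle $T^1\to T^0\to U\to\Sigma T^1$. For any $Y$, the map $\Hom(T^0,Y)\to\Hom(T^1,Y)$ has kernel $\Hom_A(HU,HY)$. Using this for $Y=X$ and $Y=\Sigma^{-1}X$ in the long exact sequence, we get
\begin{equation}\label{eq:homC}
[U,X]=[HU,HX]+[HU,H\Sigma^{-1}X]-\ind U\cdot d(\Sigma^{-1}X).
\end{equation}
Hence $\iota_\cT(U)=2h(HU)-\ind U\cdot\delta$. Since $\delta_i=\iota_\cT(T_i)=h(P_i)$, the functions $\iota_\cT$ and $h$ determine each other.

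Let $\cT\cdot\cT'$ be the sum of the values of $\iota_\cT$ on the quasi-simples of $\cT'$. This pairing is symmetric by the 2-Calabi--Yau property. So parallel tubes satisfy $\cT\cdot\cT=\cT\cdot\cT'=\cT'\cdot\cT'$. It remains to note that $\cT\cdot\cT=r\,\iota_\cT(Q_0)$.
\end{proof}

\begin{example}\label{ex:wpl}
Let $\cC$ be the cluster category of a weighted projective line $\mathbb X$, see~\cite{GL87,BKL10}. Its objects are the coherent sheaves, and $\Hom_\cC(U,X)=\Hom_{\mathbb X}(U,X)\oplus\Ext^1_{\mathbb X}(U,\tau^{-1}X)$. Let $\cT$ be the tube of torsion sheaves at a point, and let $U$ be indecomposable. The sum $\sum_c[U,Q_c]$ equals the rank of $U$ if $U$ is a vector bundle, $2$ if $U\in\cT$, and $0$ otherwise. So $\iota_\cT$ is the rank function, and all these tubes are simple and parallel. Affine type $D_m$ is the case of the weights $(2,2,m-2)$.
\end{example}

\subsection{The frieze of a tube}

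Write $F_{a,b}$ for the $F$-polynomial of $M_{a,b}$.

\begin{proposition}\label{prop:frieze}
The array $(\cc(X_{a,b}))$ is the infinite frieze with quiddity sequence $(\cc(Q_0),\dots,\cc(Q_{r-1}))$. Denote its growth coefficient by $s(\cT)$. There is a Laurent polynomial $\Theta_\cT(y)$ such that
\[
s(\cT)=x^\gamma\,\Theta_\cT(\hat y)\qquad\text{and}\qquad F_{a,b+2r}=\Theta_\cT F_{a,b+r}-y^\delta F_{a,b}\quad\text{for }b-a\ge\ell.
\]
\end{proposition}

\begin{proof}
Let $\epsilon(X)$ be the $i$-th unit vector if $X\cong\Sigma T_i$, and $0$ if $X\notin\add\Sigma T$. For the AR triangle $\Sigma X\to E\to X$ we claim that
\[
F_{H\Sigma X}F_{HX}=y^{\epsilon(X)}F_{HE}+y^{d(X)},\qquad\partial d(X)=\epsilon(X)+\epsilon(\Sigma X),\qquad\partial g(X)=-B\epsilon(X).
\]
The first equation is \eqref{eq:F-AR}, or $F_{P_i}=F_{\operatorname{rad}P_i}+y^{\dimv P_i}$, or $F_{I_i}=y_iF_{I_i/S_i}+1$. The second is \eqref{eq:multC} for $U=T_i$. The third holds for $X\notin\add\Sigma T$, because $H\Sigma X\to HE$ is then injective. For $X=\Sigma T_i$ we have $\Sigma X\notin\add\Sigma T$, so it follows from $\partial g(X)+\partial g(\Sigma X)=-B\,\partial d(X)$.

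Let $\mu$ be the function on $\cT$ which vanishes on the quasi-simples and has $\partial\mu=-\epsilon$. The functions $X\mapsto d(X)+\mu(X)+\mu(\Sigma X)$ and $g-B\mu$ are killed by $\partial$. So their values on $X_{a,b}$ are $\sum_{a\le c<b}d(Q_c)$ and $\sum_{a\le c<b}g_c$ respectively, where $g_c=g(Q_c)$.

It follows that the elements $\tilde F_{a,b}=y^{\mu_{a,b}}F_{a,b}$ satisfy \eqref{eq:diamond} with $w_c=y^{d(Q_c)}$. They are non-zero, so by induction on $b-a$ they form the array \eqref{eq:rec} with $q_c=F_{HQ_c}$. Let $\tilde s$ be its trace \eqref{eq:trace}. We have
\[
\cc(X_{a,b})=x^{g_a+\dots+g_{b-1}}\tilde F_{a,b}(\hat y),\qquad w_c(\hat y)=x^{-g_c-g_{c-1}},
\]
the latter by \eqref{eq:palu}. Substituting in \eqref{eq:rec} and \eqref{eq:trace} proves the first assertion and gives $s(\cT)=x^{g_0+\dots+g_{r-1}}\tilde s(\hat y)$.

Put $\epsilon_\cT=\sum_{X\in\cT}\epsilon(X)$. Lemma~\ref{lm:slope} gives $\sum_{c=0}^{r-1}d(Q_c)=\delta+2\epsilon_\cT$, and $\mu_{a,b+r}=\mu_{a,b}+\epsilon_\cT$ for $b-a\ge\ell$. By \eqref{eq:palu}, $g_0+\dots+g_{r-1}=\gamma-B\epsilon_\cT$. In view of \eqref{eq:CH}, we can take $\Theta_\cT=y^{-\epsilon_\cT}\tilde s$.
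\end{proof}

\begin{remark}\label{rem:homog}
A homogeneous tube contains no summand of $T\oplus\Sigma T$, since $T$ is rigid. If $R$ is its quasi-simple, then $s=\cc(R)$, $d(R)=\delta$ and $g(R)=\ind R=\gamma$. By Lemma~\ref{lm:slope}, $h(U)=[U,HR]$ whenever no summand of $U$ comes from the tube.
\end{remark}

\section{Growth coefficients of parallel tubes}

The next lemma is a geometric form of the counting argument of~\cite{Lov67,CR08}.

\begin{lemma}\label{lm:lovasz}
Suppose that $[U,M]=[U,N]$ for all modules $U$ of dimension at most $m$. Then $F_M$ and $F_N$ agree in all degrees at most $m$.
\end{lemma}

\begin{proof}
Let $\cP$ be the virtual Poincar\'e polynomial of complex varieties. It is additive on stratifications, invariant under bijective morphisms and multiplicative on Zariski locally trivial fibrations, and it specializes to $\chi$.

By a family we mean a vector bundle $\cU$ on a variety $Z$ with an algebraic action of $A$ on its fibers. Let $\Hom(\cU,M)$ be the variety of pairs $(z,f)$ with $f\in\Hom_A(\cU_z,M)$, and let $\Inj(\cU,M)$ be the open subset where $f$ is injective. If $\cU$ has rank at most $m$, then stratifying $Z$ by $[\cU_z,M]=[\cU_z,N]$ shows that $\cP(\Hom(\cU,M))=\cP(\Hom(\cU,N))$.

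Consider the variety of pairs $(z,U')$, where $U'\subseteq\cU_z$ is a submodule of dimension $k$. It carries a family $\cU^k$ with fibers $\cU_z/U'$. Sorting homomorphisms by their kernels gives
\[
\cP(\Hom(\cU,M))=\cP(\Inj(\cU,M))+\sum_{k\ge1}\cP(\Inj(\cU^k,M)),
\]
and likewise for $N$. By induction on the rank, $\cP(\Inj(\cU,M))=\cP(\Inj(\cU,N))$ for all families of rank at most $m$.

Now let $\cU$ be the tautological family on the variety of representations of dimension vector $e$, where $\sum e_i\le m$. Then $\Inj(\cU,M)$ is the bundle of graded frames over $\gr_eM$, with fiber $\prod_i\mathrm{GL}_{e_i}$. Cancelling the polynomial of the fiber gives $\cP(\gr_eM)=\cP(\gr_eN)$.
\end{proof}

\begin{proposition}\label{prop:parallel}
If $\cT$ and $\cT'$ are parallel, then $\Theta_\cT=\Theta_{\cT'}$ and $s(\cT)=s(\cT')$.
\end{proposition}

\begin{proof}
The two tubes have the same $h$, $\delta$ and $\gamma$. Put $N_k=M_{0,kr}$ and $\rho_k=F_{N_{k+1}}/F_{N_k}$, and define $N'_k,\rho'_k$ in the same way for $\cT'$. As $F$-polynomials have constant term $1$, these ratios are units of $\Z[[y]]$. For large $k$, Proposition~\ref{prop:frieze} gives
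\[
\Theta_\cT=\rho_{k+1}+y^\delta/\rho_k,\qquad\Theta_{\cT'}=\rho'_{k+1}+y^\delta/\rho'_k.
\]
Fix $m$. By Lemma~\ref{lm:step}, $\dim M_{a,b}$ tends to infinity with $b-a$, and the same holds in $\cT'$. So that lemma shows, for all large $k$ and all $U$ with $\dim U\le m$, that
\[
[U,N_{k+1}]-[U,N_k]=h(U)=[U,N'_{k+1}]-[U,N'_k].
\]
Apply Lemma~\ref{lm:lovasz} to $N_{k+1}\oplus N'_k$ and $N_k\oplus N'_{k+1}$. We find that $\rho_k$ and $\rho'_k$ agree in degrees at most $m$ for all large $k$. Hence so do $\Theta_\cT$ and $\Theta_{\cT'}$. Since $m$ is arbitrary, they are equal.
\end{proof}

\section{The homogeneous tubes}\label{sec:homog}

In this section we construct homogeneous tubes parallel to a given tube $\cT$. We first deform the modules of $\cT$, then find a homogeneous tube over the field of Puiseux series, and finally return to $\C$.

\subsection{From a tube to a formal family}

Let $\cN$ be the category of finite-dimensional $\Z/r$-graded $\C[z]$-modules on which $z$ is nilpotent, where $\deg z=-1$. Its indecomposables are the modules $N_{a,b}=\C[z]/(z^{b-a})$ with generator in degree $b$. Let $\mi\colon N_{a,b}\to N_{a,b+1}$ be multiplication by $z$ and let $\pr\colon N_{a,b}\to N_{a+1,b}$ be the projection. The almost split sequences of $\cN$ are
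\begin{equation}\label{eq:mesh}
0\to N_{a,b}\xrightarrow{(\mi,\pr)^t}N_{a,b+1}\oplus N_{a+1,b}\xrightarrow{(\pr,-\mi)}N_{a+1,b+1}\to0.
\end{equation}

\begin{lemma}\label{lm:functor}
There is a linear functor $\Phi\colon\cN\to\cC$ with $\Phi N_{a,b}=X_{a,b}$ which sends the two maps in \eqref{eq:mesh} to the first two maps of an AR triangle.
\end{lemma}

\begin{proof}
The non-zero maps $\mi^k\pr^m$ form bases of the Hom-spaces between the $N_{a,b}$. So $\pr\mi=\mi\pr$, with $N_{a,a}=0$, are defining relations. It therefore suffices to choose maps $\mi,\pr$ between the $X_{a,b}$, periodically, which form AR triangles.

Suppose this is done for the triangles starting in length less than $m$, and let $b-a=m$. The maps $\pr\colon X_{a,b}\to X_{a+1,b}$ and $\mi\colon X_{a+1,b}\to X_{a+1,b+1}$ are already chosen. They are irreducible, or zero if $m=1$. So there is an AR triangle starting at $X_{a,b}$ with maps $(\mi',\pr)^t$ and $(\pr',-\mi'')$.

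We claim that for $a<c\le b$, every $f\colon X_{c,b}\to X_{a+1,b+1}$ factors through $\mi\colon X_{c,b}\to X_{c,b+1}$. This is clear for $c=b$. For $c<b$ the map $f$ is not a split monomorphism, so $f=f_1\mi+f_2\pr$. By descending induction $f_2=f_3\mi$, and then $f=(f_1+f_3\pr)\mi$.

In particular $\mi''=\alpha\mi$ for some $\alpha\in\End X_{a+1,b+1}$. If $m>1$, then $\alpha$ is invertible because $\mi''$ is irreducible. If $m=1$, we take $\alpha=1$. The maps $\mi'$ and $\alpha^{-1}\pr'$, chosen once for each $a$ modulo $r$, complete the induction.
\end{proof}

For a field $E\supseteq\C$ we write $A_E=A\otimes E$. A \emph{lattice} over $E[[t]]$ is an $A\otimes E[[t]]$-module which is free of finite rank over $E[[t]]$. Put
\[
V_a=M_{a,a+\ell},\qquad W_a=M_{a,a+\ell+r}.
\]

\begin{lemma}\label{lm:lattice}
There are lattices $L_a$ over $\C[[t]]$ and an $A_{\C((t))}$-module $G_0$, independent of $a$, such that for all $k\ge1$
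\[
L_a/t^kL_a\cong M_{a,a+\ell+kr}\oplus V_a^{k-1},\qquad L_a[t^{-1}]\cong V_a((t))\oplus G_0.
\]
\end{lemma}

\begin{proof}
Put $\Psi=H\Phi$. We first show that $\Psi$ preserves the exactness of a short exact sequence $\xi\colon0\to N'\to N\to N''\to0$ in $\cN$, provided that $\Hom(U,\xi)$ is exact for all indecomposables $U$ of length at most $\ell$.

Let $D$ be the cokernel of $\Hom(-,N)\to\Hom(-,N'')$. It vanishes on $N_{a,b}$ when $b-a\geq\dim N$, since $\Hom(N_{a,b},\xi)$ is then the degree $b$ part of $\xi$. So $D$ has finite length, and its composition factors are simple functors at objects of length greater than $\ell$. These have projective resolutions given by \eqref{eq:mesh}, while $\xi$ gives a projective resolution of $D$. By the horseshoe lemma, the complex $\xi$ is homotopy equivalent to an iterated, degreewise split extension of sequences \eqref{eq:mesh} with $b-a>\ell$. The additive functor $\Psi$ sends each of these to an exact sequence. Hence $\Psi\xi$ is exact.

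Now put $b=a+\ell$ and $\deg t=0$. Let
\[
Y_a=\C[z,t]/\bigl(z^\ell(z^r-t)\bigr),
\]
with generator in degree $b$. This module is free over $\C[t]$. As a $\C[z]$-module, $Y_a/t^k$ is the cokernel of $z^\ell(z^r-J)$, where $J$ is a nilpotent Jordan block of size $k$. The Smith normal form over $\C[z^r]$ gives $Y_a/t^k\cong N_{a,b+kr}\oplus N_{a,b}^{k-1}$. Thus $[U,Y_a/t^k]=k[U,N_{a,b}]$ whenever $z^\ell U=0$. By the first part, $\Psi$ preserves the exactness of all the sequences
\[
0\to Y_a/t^m\xrightarrow{t^k}Y_a/t^{m+k}\to Y_a/t^k\to0.
\]
Write $\hat\Psi Y=\varprojlim_k\Psi(Y/t^k)$. It follows that $L_a=\hat\Psi Y_a$ is a lattice with $L_a/t^k=\Psi(Y_a/t^k)$. This gives the first isomorphism.

Let $Y=\C[z,t]/(z^r-t)$, with generator in degree $0$. After inverting $t$, the elements $z^\ell$ and $z^r-t$ generate the unit ideal, and all degree shifts of $Y$ become isomorphic. Clearing denominators, we obtain graded maps in both directions between $Y_a$ and $N_{a,b}[t]\oplus Y$ whose composites are a power of $t$. The functor $\hat\Psi$ is $\C[t]$-linear, and $\hat\Psi(N_{a,b}[t])=V_a[[t]]$. So the second isomorphism holds with $G_0=(\hat\Psi Y)[t^{-1}]$.
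\end{proof}

\subsection{The generic fiber}

Let $K$ be the field of Puiseux series in $t$, which is the algebraic closure of $\C((t))$. Put $G=G_0\otimes_{\C((t))}K$. Its dimension vector is $\delta$, so $G\ne0$.

Call an $A_K$-module \emph{constant} if it is isomorphic to $U\otimes K$ for some $U\in\mmod A$. We denote it again by $U$. Since $\C$ is algebraically closed, extension of scalars preserves indecomposability, non-isomorphism and minimal almost split maps, see~\cite{Kas00}. So the formula of Notation~\ref{not:ell} defines $h$ on all $A_K$-modules, and Lemma~\ref{lm:step} remains true for them. Put
\[
j(U)=[U,G]-h(U)\qquad(U\in\mmod A_K).
\]

Let $\theta\colon K\to K[[u]]$ be the Taylor homomorphism $f\mapsto\sum_kf^{(k)}u^k/k!$, with derivatives taken with respect to $t$. For an $A_K$-module $N$, apply $\theta$ to the matrices by which $A$ acts. This gives a lattice over $K[[u]]$, whose reduction modulo $u^k$ we denote by $N\{k\}$. Thus $N\{0\}=0$ and $N\{1\}=N$. Multiplication by $u$ and projection give exact sequences
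\[
\eta_k\colon\quad0\to G\{k\}\to G\{k+1\}\oplus G\{k-1\}\to G\{k\}\to0\qquad(k\ge1).
\]

\begin{lemma}\label{lm:j}
Let $U$ be an $A_K$-module.
\begin{enumerate}[(a)]
\item If $U$ is constant, then $j(U)=0$ and $[G,U]=h^*(U)$.
\item We have $\lim_k[U,G\{k\}]/k=h(U)$.
\item The pullbacks of $\eta_k$ along maps $U\to G\{k\}$ form a subspace of $\Ext^1(U,G\{k\})$ of dimension at most $j(U)$. In particular, $j(U)\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L$ be a lattice over $E[[t]]$ and let $U$ be an $A_E$-module. Then $\Hom(U,L/t^k)$ is the kernel of the reduction modulo $t^k$ of a fixed matrix over $E[[t]]$. Its Smith normal form provides finitely many integers $\lambda_i\ge1$ with
\begin{equation}\label{eq:smith}
[U,L/t^k]=k\,\bigl[U((t)),L[t^{-1}]\bigr]+\sum_i\min(k,\lambda_i).
\end{equation}
By duality, the same holds with the two arguments exchanged. Taking $E=\C$ and $L=L_0$, we obtain (a) from Lemmas~\ref{lm:step} and~\ref{lm:lattice}.

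For (b), write down the linear equations for a homomorphism from $U$ to $G_0$, keeping the scalars of the two modules separate. They form a matrix over $K\otimes_\C\C((t))$. This ring has two $K$-algebra homomorphisms to $K((u))$, given by $f(t)\mapsto f(u)$ and by $f\mapsto\theta f$. The first is injective, as one sees by comparing coefficients. The second is injective because a $K$-linear relation among $\theta f_1,\dots,\theta f_m$ forces the Wronskian of the $f_i$ to vanish, so that they are dependent over $\C$.

The matrix therefore has the same nullity under both homomorphisms. Under the first, the nullity is $h(U)$, by \eqref{eq:smith} for the lattice obtained from $L_0$ through $t\mapsto u$. Under the second it is $\lim_k[U,G\{k\}]/k$, again by \eqref{eq:smith}. This proves (b).

We now have $[U,G\{k\}]=k\,h(U)+\sum_i\min(k,\lambda_i)$, and $k=1$ shows that the number of $\lambda_i$ is $j(U)$. The space in (c) has dimension $2[U,G\{k\}]-[U,G\{k+1\}]-[U,G\{k-1\}]$. This is the number of $i$ with $\lambda_i=k$.
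\end{proof}

\begin{lemma}\label{lm:G}
The module $G$ is indecomposable, $\eta_1$ does not split, $j(G)=1$, and $\tau G\cong G$.
\end{lemma}

\begin{proof}
\emph{Step 1: $j(G)$ is at least the number of indecomposable summands of $G$.}
Let $N$ be such a summand, and suppose that $0\to N\to N\{2\}\to N\to0$ splits. Write $N(\alpha)$ for the matrix of $\alpha\in A$. Then there is a matrix $\xi$ over $K$ with $N(\alpha)'=\xi N(\alpha)-N(\alpha)\xi$ for all $\alpha$. Let $\Xi$ be the matrix over $K[[u]]$ with $d\Xi/du=\theta(\xi)\Xi$ and $\Xi(0)=1$. Then $\Xi^{-1}\theta(N(\alpha))\Xi$ is independent of $u$. So $N\{k\}\cong N^k$, and $\mult(N,G\{k\})\ge k$.

On the other hand, $\mult(N,-)$ is an integer combination of functions $[U,-]$, by \eqref{eq:mult} and the formula after it. Lemma~\ref{lm:j}(b) therefore gives
\[
\lim_k\mult(N,G\{k\})/k=\lim_k\mult(N,M_{0,kr})/k=0,
\]
a contradiction. Thus a decomposition of $G$ into indecomposables writes $\eta_1$ as a direct sum of non-split sequences. The pullbacks of $\eta_1$ along the corresponding idempotents are linearly independent. Now apply Lemma~\ref{lm:j}(c).

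\emph{Step 2: $j(G)\le1$.}
The lattice $L_a$ has special fiber $W_a$ and generic fiber $Z_a=V_a\oplus G$ over $K$. For a constant indecomposable $U$, Lemmas~\ref{lm:j}(a) and~\ref{lm:step} give
\begin{equation}\label{eq:WZ}
[W_a,U]-[Z_a,U]\in\{0,1\},\quad\text{with value $0$ if $U$ is projective or one of the $V_c$.}
\end{equation}
Taking $U=M_{0,kr}$ and letting $k$ grow, we get $h(W_a)=h(Z_a)$. Moreover,
\[
[W_1,W_0]=[W_1,V_0]+h(W_1)+1,\qquad[Z_1,Z_0]=[Z_1,V_0]+h(Z_1)+j(G).
\]
The first equation is Lemma~\ref{lm:step}, and the second uses $j(V_1)=0$. Subtracting gives
\[
[W_1,W_0]-[Z_1,Z_0]=1-j(G).
\]
The left side is non-negative by semicontinuity. Together with Step 1, this shows that $G$ is indecomposable, $j(G)=1$, and $[W_1,W_0]=[Z_1,Z_0]$.

\emph{Step 3: $\tau G\cong G$.}
Since $L_1$ is a lattice, a minimal projective presentation $P^1\to P^0$ of $W_1$ lifts to a presentation $f\colon P^1[[t]]\to P^0[[t]]$ of $L_1$. Put $L'=\ker\nu f$. By \eqref{eq:WZ} we have $[W_1,A]=[Z_1,A]$. So \eqref{eq:nu} with $U=A$ shows that $\nu f$ has the same rank on the special and the generic fiber. Hence $L'$ is a lattice with special fiber $\tau W_1\cong W_0$. Its generic fiber is $Z'=V_0\oplus\tau G\oplus I$ with $I$ injective.

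Apply \eqref{eq:nu} to $U=W_0$ on the special fiber and to $U=Z_0$ on the generic fiber. As $[W_1,W_0]=[Z_1,Z_0]$, we find $[W_0,W_0]=[Z_0,Z']$. The linear system defining the homomorphisms of lattices $L_0\to L'$ thus has the same rank on both fibers, so all its solutions modulo $t$ lift. An isomorphism of the special fibers therefore lifts to an isomorphism $L_0\cong L'$. It follows that $G\cong\tau G\oplus I$. But $G$ is indecomposable, and it is not injective because $\eta_1$ does not split. So $I=0$.
\end{proof}

\begin{lemma}\label{lm:tubeK}
The modules $G\{k\}$, $k\ge1$, form a homogeneous tube of $\mmod A_K$, in which $G\{k\}$ has length $k$.
\end{lemma}

\begin{proof}
The module $G$ is not constant, since $j(G)=1$. In the AR quiver, all neighbors of a constant module are constant. So the component of $G$ contains no constant module, and in particular no projective or injective module. Such a component is a tube as soon as it contains a $\tau$-periodic module~\cite{HPR80}. Here it has rank one, since $\tau G\cong G$.

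Let $R_k$ be its module of length $k$, with $R_0=0$, and say $G=R_m$. By \eqref{eq:mult}, the number $2j(R_k)-j(R_{k-1})-j(R_{k+1})$ is $1$ for $k=m$ and $0$ otherwise. Hence $j(R_k)=\min(k,m)+ck$ for some $c$, and $c\ge0$ because $j\ge0$. Now $j(R_m)=1$ forces $m=1$ and $c=0$. So $G=R_1$, and $j(R_k)=1$ for all $k\geq1$.

Suppose that $G\{i\}\cong R_i$ for $i\le k$. Then $\eta_k$ does not split: for $k=1$ this is Lemma~\ref{lm:G}, and for $k\ge2$ it holds because $R_{k-1}$ is not a summand of $R_k^2$. By Lemma~\ref{lm:j}(c), $\eta_k$ generates a one-dimensional $\End(R_k)$-submodule of $\Ext^1(R_k,\tau R_k)$. It is thus a non-zero element of the socle, that is, an almost split sequence. Comparing middle terms gives $G\{k+1\}\cong R_{k+1}$.
\end{proof}

\subsection{Back to the triangulated category}

\begin{lemma}\label{lm:lift}
Every homogeneous tube of $\mmod A$ is the image under $H$ of a homogeneous tube of $\cC$.
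\end{lemma}

\begin{proof}
Write its modules as $R_k=HY_k$ with $Y_k$ indecomposable. Then $Y_k\notin\add(T\oplus\Sigma T)$, so $H$ sends the AR triangle ending at $Y_k$ to an almost split sequence. Hence $\Sigma Y_k\cong Y_k$, and the middle term is $E=Y_{k-1}\oplus Y_{k+1}\oplus\Sigma T'$ with $T'\in\add T$. As $\Sigma^{-1}E\cong E$, the projective module $HT'$ is a summand of $R_{k-1}\oplus R_{k+1}$. So $T'=0$.
\end{proof}

\begin{proposition}\label{prop:homog}
Every tube $\cT$ of $\cC$ is parallel to uncountably many homogeneous tubes.
\end{proposition}

\begin{proof}
Let $\mathcal S$ be any countable set of $A$-modules. Choose a countable subfield $\Bbbk\subset\C$ over which $A$, all $M_{a,b}$ and all members of $\mathcal S$ are defined. The fields $K$ and $\C$ are algebraically closed of transcendence degree $2^{\aleph_0}$ over $\Bbbk$. So there is a $\Bbbk$-isomorphism $K\to\C$. It induces an equivalence $\mmod A_K\to\mmod A$ which preserves the dimensions of Hom-spaces and sends $U\otimes K$ to $U$ whenever $U$ is defined over $\Bbbk$.

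The tube of Lemma~\ref{lm:tubeK} is sent to a homogeneous tube of $\mmod A$. By Lemma~\ref{lm:j}(b), this tube has the same function $h$ as $\cT$. By Lemmas~\ref{lm:lift} and~\ref{lm:parallel}, it comes from a homogeneous tube of $\cC$ parallel to $\cT$. Its quasi-simple module is isomorphic to no member of $\mathcal S$, because $G$ is not constant. Since $\mathcal S$ was arbitrary, there are uncountably many such tubes.
\end{proof}

\section{Which tubes have the same growth coefficient}

\subsection{Simple tubes}

Let $\cT$ be simple, and let $R$ be the quasi-simple of a homogeneous tube parallel to it. Put $M=HR$. By Lemma~\ref{lm:parallel} we have $[R,R]=2$. Since $B$ is skew-symmetric, $\gamma\cdot\delta=0$. So \eqref{eq:homC} gives $[M,M]=1$.

Recall from~\cite{Pla13} that the cluster character of the cone of a general map $T^1\to T^0$ in $\add T$ depends only on $[T^0]-[T^1]$. It is called the \emph{generic character} of this index.

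\begin{proposition}\label{prop:generic}
Simple tubes with the same vector $\gamma$ are parallel. The growth coefficient of a simple tube is the generic character of index $\gamma$.
\end{proposition}

\begin{proof}
Each $R$ as above is the cone of a map $T^1\to T^0$ with $[T^0]-[T^1]=\gamma$. By Proposition~\ref{prop:homog}, one pair $(T^1,T^0)$ serves for infinitely many $R$. Given a second simple tube with the same $\gamma$, we may add common summands to $T^1$ and $T^0$ and so use the same pair for both tubes. Put $P^i=HT^i$.

Let $f\in\Hom(P^1,P^0)$ have cokernel $M=HR$. The normal space at $f$ to its orbit under $\Aut P^1\times\Aut P^0$ is the cokernel of $\Hom(P^0,M)\to\Hom(P^1,M)$. It has dimension $[M,M]-\gamma\cdot\delta=1$. We thus have infinitely many orbits of codimension one. Every non-empty open subset of $\Hom(P^1,P^0)$ meets all but finitely many of them.

Fix a module $U$. By Remark~\ref{rem:homog}, $h(U)=[U,HR]$ for all but finitely many $R$. Hence $h(U)$ is the value of $[U,\coker f]$ for general $f$. This applies to both tubes, so they are parallel.

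In the same way, the constructible function $f\mapsto F_{\coker f}$ has general value $F_{HR}$ for some $R$. The index and the $F$-polynomial determine the character, by \eqref{eq:palu}. So the generic character is $\cc(R)$, which equals $s(\cT)$ by Proposition~\ref{prop:parallel}.
\end{proof}

\begin{proposition}\label{prop:converse}
Suppose that the quiver of $A$ has no loops. If $\cT$ and $\cT'$ are simple and $s(\cT)=s(\cT')$, then $\gamma_\cT=\gamma_{\cT'}$.
\end{proposition}

\begin{proof}
Choose $R$ as above such that $M=HR$ is not a simple module, which is possible by Proposition~\ref{prop:homog}. Then
\[
s:=s(\cT)=\sum_e\chi(\gr_eM)\,x^{\gamma+Be}.
\]
Let $U$ be a proper non-zero submodule of $M$. Then $[M,U]=0$, since $[M,M]=1$. As $\tau M\cong M$, equation \eqref{eq:nu} gives $\gamma\cdot\dimv U\le[M,U]-[U,M]<0$. In particular, $\gamma\ne0$.

We have $\delta\cdot(\gamma+Be)=2\gamma\cdot e$. So the linear form $\delta$ is negative on all exponents of $s$, apart from the terms $x^\gamma+x^{-\gamma}$ given by $e=0$ and $e=\delta$, on which it vanishes. The segment $[-\gamma,\gamma]$ is therefore the unique face of the Newton polytope of $s$ with $0$ in its relative interior. The same holds for $\cT'$, so $\gamma'=\pm\gamma$.

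Suppose that $\gamma'=-\gamma$. Then the forms $\delta$ and $\delta'$ are opposite on $B\mathbb Q^n$, which contains all exponents of $s$. Both are non-positive on these exponents, so $s=x^\gamma+x^{-\gamma}$. We show that this is impossible.

Choose $i$ with $\gamma_i\ne0$. Group the submodules of $M$ according to their subspaces at the vertices other than $i$. Each group is an interval $U^-\subseteq U\subseteq U^+$. Since there is no loop at $i$, we have $U^+/U^-\cong S_i^m$ for some $m\ge0$. Thus $s$ is the integral over the groups, with respect to the Euler characteristic, of
\[
x^{\gamma+B\dimv U^-}(1+\hat y_i)^m.
\]
Note that $\hat y_i$ does not involve $x_i$. If $m=0$, the only member $U$ of the group satisfies $[U,S_i]=0=[S_i,M/U]$. Then $[S_i,U]=[S_i,M]$, and $\Ext^1(S_i,U)$ embeds in $\Ext^1(S_i,M)$. By \eqref{eq:palu}, the exponent of $x_i$ for this group is
\[
\langle S_i,U\rangle-\langle S_i,M\rangle-\langle U,S_i\rangle\ge0.
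\]
So the part of $s$ with negative exponent of $x_i$ is divisible by $1+\hat y_i$, and the sum of its coefficients is even. For $x^\gamma+x^{-\gamma}$ this sum is $1$, a contradiction.
\end{proof}

\subsection{Main result}

\begin{theorem}\label{theo:main}
Let $\cC$ be a Hom-finite Krull--Schmidt 2-Calabi--Yau triangulated category over $\C$ with a basic cluster-tilting object $T$, and let $\cT,\cT'$ be tubes of $\cC$.
\begin{enumerate}
\item If $\cT$ and $\cT'$ are parallel, then $s(\cT)=s(\cT')$ in $\Z[x_1^{\pm1},\dots,x_n^{\pm1}]$.
\item The tube $\cT$ is parallel to uncountably many homogeneous tubes, and $s(\cT)=\cc(R)$ for the quasi-simple $R$ of each of them. If $\cT$ is simple, this is the generic character of index $-\frac12B\delta_\cT$.
\item Suppose that $\cT,\cT'$ are simple and that the quiver of $\End T$ has no loops. Then
\[
s(\cT)=s(\cT')\iff\cT\text{ and }\cT'\text{ are parallel}\iff\delta_\cT=\delta_{\cT'}.
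\]
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is Proposition~\ref{prop:parallel}. Part (2) follows from (1), Remark~\ref{rem:homog} and Propositions~\ref{prop:homog} and~\ref{prop:generic}. For (3), parallel tubes have the same $s$ and the same $\delta$. Conversely, either equality implies $\gamma_\cT=\gamma_{\cT'}$, by Proposition~\ref{prop:converse} or by the definition of $\gamma$. The tubes are then parallel by Proposition~\ref{prop:generic}.
\end{proof}

We do not know whether the assumption on loops in (3) is necessary.

\begin{corollary}\label{cor:wpl}
Let $\cC$ be the cluster category of a weighted projective line $\mathbb X$ with any number of weights, and let $T$ be any cluster-tilting object. If $\mathbb X$ is not tubular, all tubes of $\cC$ have the same growth coefficient. If $\mathbb X$ is tubular, two tubes have the same growth coefficient if and only if they have the same slope.
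\end{corollary}

\begin{proof}
If $\mathbb X$ is not tubular, then $\tau$ changes the slope of every vector bundle~\cite{GL87}. So all tubes consist of torsion sheaves, and they are parallel by Example~\ref{ex:wpl}.

If $\mathbb X$ is tubular, an autoequivalence sends the tubes of any given slope to the torsion tubes~\cite{LM93}. So these tubes are simple and parallel, and their function $\iota$ vanishes exactly on the indecomposables of that slope. The quiver of $\End T$ has no loops by~\cite{BKL10}, so Theorem~\ref{theo:main}(3) applies.
\end{proof}

\begin{example}
Take the wild weight type $(2,3,4,5)$ and the canonical tilting bundle, and set all $x_i=1$. The tubes have the quiddity sequences
\[
(2,62),\qquad(2,2,42),\qquad(2,2,2,32),\qquad(2,2,2,2,26)\qquad\text{and}\qquad(122).
\]
Each has growth coefficient $122$.
\end{example}

The next example shows that the converse of (1) fails for general tubes. It uses a trace identity of the kind found by Horowitz~\cite{Hor72}.

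\begin{example}\label{ex:horowitz}
Let $\cC$ be the cluster category of a torus with one boundary component and one marked point. By~\cite{ABCP10}, we can take for $A$ the gentle algebra with arrows
\[
\alpha_1,\alpha_2\colon1\to2,\quad\beta_1\colon2\to3,\quad\beta_2\colon2\to4,\quad\kappa_1\colon3\to1,\quad\kappa_2\colon4\to1,\quad\varepsilon\colon3\to4,
\]
whose relations are the paths of length two in the cycles $\alpha_i\beta_i\kappa_i$. Consider the closed walks $p=\alpha_1\alpha_2^{-1}$ and $q=\alpha_1\beta_2\varepsilon^{-1}\beta_1^{-1}\alpha_2^{-1}$. Each contains $\alpha_1$ only as its first letter, and neither contains $\alpha_1^{-1}$. So $p^2qpq^2$ and $q^2pqp^2$ are inequivalent bands. Their band modules with parameter $1$ form two homogeneous tubes~\cite{BR87}, which lift to $\cC$ and have the same $\delta$.

The $F$-polynomial of a quasi-simple band module counts the successor-closed subsets of the band~\cite{Hau12}. So the two $F$-polynomials are $\tr(P^2QPQ^2)$ and $\tr(Q^2PQP^2)$, where $P,Q$ are the $2\times2$ transfer matrices of $p,q$. Expanding $P^2$ and $Q^2$ by the Cayley--Hamilton theorem shows that these traces are equal. Hence the growth coefficients agree.

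The tubes are not parallel. By~\cite{Kra91}, the value of $h$ on a string module counts the occurrences, per period, of its factor substrings as successor-closed substrings of the infinite periodic word of the band. By induction on the length of the string, $h$ determines these substrings, and hence the band.
\end{example}

\begin{remark}
Part (3) concerns Laurent polynomials, and integer specializations can coincide for other reasons. On a pair of pants with one marked point on each boundary component, draw a triangle through the three marked points. Triangulate the remaining hexagon by joining alternate vertices. Each marked point then meets five corners, so the three boundary friezes all have quiddity sequence $(5)$ and growth coefficient $5$, although their vectors $\delta$ differ. Thus three equal growth coefficients do occur on a pair of pants, contrary to the expectation in~\cite[Section 2.4]{BBGTY}.
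\end{remark}

\end{document}
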